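\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Vor}{\overline{\mathcal{A}}_3^{\,\mathrm{Vor}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
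\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}

\title{Stable degenerations of surfaces with $p_g=q=2$ and $K^2=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the moduli space of minimal surfaces of general type with
$p_g=q=2$ and $K^2=5$ and, up to normalization, its compactification by
stable surfaces. The former is rational and its stack is smooth. The latter
is toroidal: it is a quadruple cover of the closure of the bielliptic locus
in the second Voronoi compactification of $\mA_3$. We give equations for
every stable limit, and we show that the compactification meets a component
of non-smoothable stable surfaces.
\end{abstract}

\section{Introduction}

Minimal surfaces of general type with $p_g=q=2$ satisfy $4\le K^2\le 9$.
They were classified by Ciliberto, Mendes Lopes and Pardini for $K^2=4$, see
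\cite{CMLP14}, and by Du, Jiang and Zhang for $K^2=5$ and $K^2=6$, see
\cite{DJZ23}. This paper concerns the coarse moduli space $\mM$ of (canonical
models of) the surfaces with $K^2=5$.

The first example is due to Chen and Hacon \cite{CH06}, and it is a triple
cover of an abelian surface. Penegini and Polizzi \cite{PP13} enlarged this
construction to the class of \emph{Chen-Hacon surfaces}, and proved that
these form a connected, irreducible and generically smooth component of
$\mM$, of dimension $4$. Alessandro and Catanese \cite{AC22} gave a simple
equation for them and showed that the component is unirational. Finally,
\cite[Theorem 1.1]{DJZ23} says that every minimal surface of general type
with $p_g=q=2$ and $K^2=5$ is a Chen-Hacon surface. This settles all the
questions listed in the introduction of \cite{PP13} except the last one,
which asks for the degenerations of these surfaces, with a view to
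compactifying $\mM$.

We answer that question and extend the description of $\mM$ to its boundary.
Let $\mK$ be the projective moduli space of stable surfaces, in the sense of
Koll\'ar, Shepherd-Barron and Alexeev, with $K^2=5$ and $\chi(\oo)=1$, and
let $\Mb\subset\mK$ be the closure of $\mM$. Let $\mA$ be the moduli space of
$(1,2)$-polarized abelian surfaces $(A,\mL)$ with an ordered basis of
$K(\mL)\cong(\ZZ/2\ZZ)^2$, and let $\mA^\circ\subset\mA$ be the complement of
the polarized products. Our starting point is the following, see Proposition
\ref{prop.def} and Theorem \ref{teo.open}.

\begin{theoA}
The moduli stack of canonical models with $p_g=q=2$ and $K^2=5$ is smooth at
every point. Its coarse space is
\[
\mM\cong\big(\mA^\circ\times(\PP^1\setminus\{1,-1,\infty\})\big)/S_3,
\]
and it is a rational variety.
\end{theoA}

To a general Chen-Hacon surface $S$ we attach a principally polarized abelian
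threefold $J(S)$. It is obtained by gluing $\mathrm{Pic}^0(S)$ to an elliptic
curve read off from the branch locus of the Albanese map. Let $\Vor$ be the
second Voronoi compactification of $\mA_3$. Our main result is the next one,
see Theorem \ref{teo.main} and Corollary \ref{cor.boundary}.

\begin{theoB}
Let $\Mb^{\nu}$ be the normalization of $\Mb$. The assignment $S\mapsto J(S)$
extends to a finite morphism
\[
\Mb^{\nu}\longrightarrow\Vor,
\]
of degree $4$ onto the closure of the locus of Jacobians of bielliptic
curves. The variety $\Mb^\nu$ is the toroidal compactification of an
arithmetic quotient of $\HH_2\times\HH_1$ given by an explicit simplicial
fan. The complement of $\mM$ in $\Mb^\nu$ is the union of exactly six prime
divisors, and all the surfaces it parametrizes are non-normal.
\end{theoB}

The surfaces themselves are described in Theorem \ref{teo.limit}, which
computes the stable limit of any one-parameter degeneration.

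A small deformation of a Chen-Hacon surface is a Chen-Hacon surface, by
\cite{PP13}. One would therefore hope that $\Mb$ is a connected component of
$\mK$. We show in Proposition \ref{prop.def} that no other component can
appear as long as the Albanese surface does not degenerate. At the deeper
boundary, however, the statement is false, see Theorem \ref{teo.extra}.

\begin{theoC}
$\Mb$ is an irreducible component of $\mK$, but not a connected component.
It contains a curve whose general point is a limit of a $3$-dimensional
family of non-smoothable stable surfaces.
\end{theoC}

Stable limits of irregular surfaces have been computed for surfaces isogenous
to a product \cite{vO06}, \cite{Li12} and for some Kodaira fibrations
\cite{Ro10}, where they are governed by stable curves. Here they are governed
by theta functions, and we rely on several earlier ideas. We expand the
equation of \cite{AC22} in a Fourier series and apply Mumford's construction
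\cite{Mu72} to a slab inside its Newton polyhedron. This slab is a periodic
version of the Fine interior, which Batyrev \cite{Bat23} uses to find
canonical models of toric hypersurfaces. Proposition \ref{prop.cells.lc} is
an analogue of Alexeev's theorem \cite{Al96} on limits of theta divisors. The
plan of mapping a toroidal compactification to $\mK$, and then testing curves
in the boundary, is familiar from the theory of K3 surfaces, see
\cite{AET23}.

Two questions are not decided here.
\begin{itemize}
\item Is $\Mb$ normal along the locus where the Albanese surface degenerates?
\item Which are all the components of $\mK$ that meet $\Mb$?
\end{itemize}

Section \ref{sec.prel} collects the facts that we quote and two lemmas on
singularities. Theorem A is proved in Section \ref{sec.cubic}. Section
\ref{sec.poly} contains the combinatorics, and Section \ref{sec.J} introduces
$J(S)$ and the toroidal compactification. The limits are computed in Section
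\ref{sec.limits}, and Theorems B and C are proved in Section
\ref{sec.moduli}.

\bigskip

\textbf{Notation and conventions.} The ground field is $\CC$, and $\HH_g$ is
the Siegel upper half space. We use the terminology of \cite{Ko13} for
singularities of pairs. A non-zero holomorphic function, or section of a line
bundle, $f$ on a manifold $Y$ is called \emph{lc} if the pair $(Y,\dv f)$ is
log canonical. The dimension of a set of lattice points is that of its convex
hull. A \emph{wall} of a fan is a cone of codimension one.

\section{Preliminaries}\label{sec.prel}

\subsection{Stable surfaces}\label{sub.stable}

A stable surface is a connected projective surface with semi log canonical
singularities and ample canonical class. Besides adjunction, inversion of
adjunction and the openness of the lc condition, we use the following facts.

\begin{itemize}
\item[$\boldsymbol{(a)}$] Let $\mX$ be a normal family of surfaces,
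projective over a disk, with central fibre $X_0$. If $(\mX,X_0)$ is lc and
$K_\mX$ is relatively ample, then $X_0$ is the limit in $\mK$ of the nearby
fibres \cite[Chapter 2]{Ko23}.
\item[$\boldsymbol{(b)}$] Giving a stable surface is equivalent to giving its
normalization $(Y,D)$, an lc pair with $K_Y+D$ ample, together with a
generically free involution of $D^\nu$ preserving the different
\cite[Theorem 5.13]{Ko13}. The limit of a one-parameter family of non-normal
stable surfaces is obtained by gluing the limit of the normalizations by the
limit of the involutions \cite[Section 2.4]{Ko23}.
\item[$\boldsymbol{(c)}$] The numbers $h^i(X,\oo_X)$ are locally constant on
$\mK$ \cite{KK10}.
\end{itemize}

\subsection{Delaunay cells and log canonical functions}

Let $Q$ be a positive semidefinite quadratic form with rational kernel on a
lattice $\Lambda'$. A \emph{Delaunay cell} is a subset of $\Lambda'$ where
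the sum of $Q$ and some linear form attains its minimum. The cones of the
\emph{second Voronoi fan} are the closures of the classes of forms having the
same Delaunay cells.

If $\Lambda'$ has rank $n\le3$, Selling reduction gives a basis
$\xi_1,\dots,\xi_n$ of the dual lattice such that, with $\xi_0=0$,
\begin{equation}\label{eq.selling}
Q=\sum_{i<j}n_{ij}(\xi_i-\xi_j)^2,\qquad n_{ij}\ge0.
\end{equation}
The Delaunay cells are then cut out by the hyperplanes $\xi_i-\xi_j\in\ZZ$
with $n_{ij}>0$, see \cite{CS92}, \cite{ER94}.

\begin{lem}\label{lem.linear}
Let $f,g$ be holomorphic functions on a manifold $Y$. If $g$ is lc, then
$f+wg$ is lc on $Y\times\CC$, where $w$ is the coordinate on $\CC$.
\end{lem}
\begin{proof}
Replacing $f$ by $f+w_0g$, we only need to look at a point with $w=0$. The
function $wg$ is lc, so $ef+wg$ is lc at that point for small $e\ne0$. The
substitution $w\mapsto ew$ fixes the point and turns this function into
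$e(f+wg)$.
\end{proof}

\begin{lem}\label{lem.delaunay}
Let $C$ be a Delaunay cell of $(\Lambda',Q)$, with
$\operatorname{rank}\Lambda'\le3$. Let $f$ be a holomorphic function on
$Y\times\mathrm{Hom}(\Lambda',\CC^*)$ whose Laurent expansion is supported on
$C$. If the partial sum of $f$ over each coset of $\ker Q$ in $C$ is lc, then
$f$ is lc.
\end{lem}
\begin{proof}
If $C$ is not a single coset, some form $\xi_i-\xi_j$ occurring in
\eqref{eq.selling} takes exactly two consecutive values on $C$. So, up to a
monomial, $f=f'+wg$, where $w$ is a coordinate of the torus, $f'$ and $g$ do
not involve $w$, and $wg$ is the partial sum over a proper face of $C$. We
conclude by induction and Lemma \ref{lem.linear}.
\end{proof}

\subsection{Theta functions of type $(1,2)$}\label{sub.theta}

Let $(A,\mL)$ be a $(1,2)$-polarized abelian surface. Unless it is a
polarized product of elliptic curves, the pencil $|\mL|$ has four simple base
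points and all its members are reduced with at most nodes \cite{Ba87}.

Put $G=K(\mL)$. For a basis $(g,g')$ of $G$ there is a \emph{Schr\"odinger
basis} $x_0,x_1$ of $H^0(A,\mL)$: suitable lifts of $g$ and $g'$ send
$(x_0,x_1)$ to $(x_0,-x_1)$ and to $(x_1,x_0)$. It is unique up to the action
of the theta group. The same holds for a line bundle of degree $2$ on an
elliptic curve. The variety $\mA$ is irreducible and $S_3=\mathrm{Aut}(G)$
acts on it generically freely. The quotient $\mA_{1,2}$ is rational
\cite{BL95}.

Let $\Lambda=\ZZ e_1\oplus\ZZ e_2$ and $T=\mathrm{Hom}(\Lambda,\CC^*)$. Let
$\epsilon(m)\in\{0,1\}$ be the parity of $m_1+m_2$, and let $\Lambda_0$ be
the sublattice of \emph{even} vectors. For $\tau\in\HH_2$ set
$c(m)=\exp(\pi i\,{}^tm\tau m)$, and define $\pi_n\in T$ by
$\pi_n^m=c(m+n)/c(m)c(n)$. Then $A=T/\{\pi_n\mid n\in\Lambda_0\}$ has a
polarization of type $(1,2)$ with Schr\"odinger basis
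\begin{equation}\label{eq.theta}
x_j(z)=\sum_{\epsilon(m)=j}c(m)z^m,\qquad j=0,1.
\end{equation}
Here $g=(-1,-1)$ and $g'=\pi_n$ with $n$ odd. Every primitive Lagrangian
sublattice of $H_1(A,\ZZ)$ leads to such a presentation, because all index
$2$ sublattices of $\Lambda$ are equivalent under $GL(\Lambda)$. Hence, up to
$S_3$, these coordinates serve at every cusp of $\mA$.

\section{Cubic divisors in $\PP^1\times A$}\label{sec.cubic}

Let $g$ and $g'$ act on $\PP^1$ by $y\mapsto-y$ and $y\mapsto1/y$, and let
$G$ act diagonally on $\PP^1\times A$. The space
$H^0(\oo(3)\boxtimes\mL)$ is twice the regular representation of $G$. So the
invariant divisors form four disjoint pencils, which are permuted simply
transitively when $G$ acts on $A$ alone. As in \cite{AC22}, we choose the
pencil of the divisors $X'_\lambda=\{F_\lambda=0\}$, $\lambda\in\PP^1$, where
\begin{equation}\label{eq.F}
F_\lambda=x_0p_0(y)+x_1p_1(y),\qquad
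p_0=1+\lambda y^2,\quad p_1=\lambda y+y^3.
\end{equation}
We put $Z=(\PP^1\times A)/G$ and $X_\lambda=X'_\lambda/G\subset Z$. Since
$K_{X'_\lambda}$ is the restriction of $\oo(1)\boxtimes\mL$ and $G$ acts
freely, $X_\lambda$ has ample canonical class, $K^2=5$ and $\chi(\oo)=1$. It
is an ample divisor in $Z$, so $h^1(\oo)=2$.

Changing the basis of $G$ acts on $\lambda$ through the group $S_3$ generated
by $\lambda\mapsto-\lambda$ and $\lambda\mapsto(3-\lambda)/(1+\lambda)$, as
one sees by passing to the bases $(x_0,ix_1)$ and $(x_0+x_1,x_0-x_1)$. Two of
the orbits are $\{0,\pm3\}$ and $\{\infty,\pm1\}$. Thus the isomorphism
classes of the $G$-invariant embedded surfaces $X'\subset\PP^1\times A$ are
parametrized by
\[
\mH=(\mA\times\PP^1)/S_3 .
\]
For $\lambda\notin\{\infty,\pm1\}$ the map
$b_\lambda=p_1/p_0\colon\PP^1\to\PP^1$ has degree $3$ and commutes with $G$.
The discriminant of $p_1-up_0$ is $-4\lambda^3(u^4-\kappa u^2+1)$, where
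\begin{equation}\label{eq.kappa}
\kappa=\frac{\lambda^4+18\lambda^2-27}{4\lambda^3},\qquad
\kappa\pm2=\frac{(\lambda\pm3)^3(\lambda\mp1)}{4\lambda^3}.
\end{equation}
So $b_\lambda$ has four simple branch points when $\lambda$ lies in
$B=\PP^1\setminus\{0,\pm3,\infty,\pm1\}$.

\begin{prop}\label{prop.lc}
The section $F_\lambda$ is lc for every $(A,\mL)$ and every
$\lambda\in\PP^1$. The same is true if $(A,\mL)$ is an elliptic curve with a
line bundle of degree $2$. The surface $X_\lambda$ has at most rational
double points if $A\in\mA^\circ$ and $\lambda\notin\{\infty,\pm1\}$, and it
is non-normal otherwise.
\end{prop}
\begin{proof}
Suppose first that $A$ is an elliptic curve or belongs to $\mA^\circ$. Then
$W=\{x_0+ux_1=0\}\subset\PP^1\times A$ is smooth. If
$\lambda\notin\{\infty,\pm1\}$, then $X'_\lambda$ is the base change of
$W\to\PP^1$ by $b_\lambda$. For a surface $A$ the fibres of $W\to\PP^1$ are
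nodal, so $X'_\lambda$ has only points of type $A_1$ and $A_2$. For a curve
$A$ and $\lambda\in B$ both maps are simply ramified, so $X'_\lambda$ is
nodal. For a curve $A$ and $\lambda\in\{0,\pm3\}$ we may assume $\lambda=0$,
and $x_0+y^3x_1=0$ is smooth because $x_0$ and $x_1$ have simple zeros.

If $\lambda\in\{\infty,\pm1\}$ we may assume $\lambda=\infty$. Then
$X'_\lambda$ is the union of a copy of $W$ with the fibres $y=0$ and
$y=\infty$. The copy of $W$ cuts on them the divisors $\dv x_1$ and
$\dv x_0$, which are lc, and inversion of adjunction applies.

Finally, let $A=E_1\times E_2$ be a polarized product. Then $F_\lambda$ is
the product of a section on $E_1$ with one simple zero and of the section
$F_\lambda$ of the curve $E_2$. So it is lc. In the last two cases the
surface $X'_\lambda$ is connected and reducible, hence non-normal.
\end{proof}

By adjunction every $X_\lambda$ is stable, and we get a morphism
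$\mH\to\mK$. The next computation is made in \cite[Section 7]{PP13} for
smooth $X_\lambda$. We arrange it so that smoothness is not needed.

\begin{lem}\label{lem.tangent}
For every $X=X_\lambda$ we have $\dim\mathrm{Ext}^1(\Omega^1_X,\oo_X)=4$.
\end{lem}
\begin{proof}
The pull-back of $T_Z(-X)$ to $\PP^1\times A$ is
$(\oo(-1)\oplus\oo(-3)^{\oplus2})\boxtimes\mL^{-1}$, which has cohomology
only in degree $3$. There is no $G$-invariant vector field on $\PP^1$. Hence
$H^i(T_Z|_X)=H^i(T_Z)=H^i(T_A)$ for $i=0,1$. The bundle $\oo_Z(X)$ has two
sections and no higher cohomology, so $h^0(\oo_X(X))=3$ and
$H^1(\oo_X(X))=H^2(\oo_A)$. The conormal sequence now gives an exact sequence
\[
H^0(T_A)\to H^0(\oo_X(X))\to\mathrm{Ext}^1(\Omega^1_X,\oo_X)
\to H^1(T_A)\to H^2(\oo_A).
\]
The first map is injective, since a stable surface has no vector fields. The
last one is contraction with $c_1(\mL)$, so it is surjective. The dimension
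is therefore $(3-2)+(4-1)=4$.
\end{proof}

\begin{theo}\label{teo.open}
The open set
$\mH^\circ=(\mA^\circ\times(\PP^1\setminus\{\infty,\pm1\}))/S_3$ is mapped
isomorphically onto $\mM$, and $\mM$ is rational.
\end{theo}
\begin{proof}
By Proposition \ref{prop.lc} the image of $\mH^\circ$ lies in $\mM$. By
\cite[Theorem 1.1]{DJZ23} every point of $\mM$ is a Chen-Hacon surface. By
\cite[Sections 4.1 and 5]{PP13}, such a surface is birational to an
irreducible triple cover of $A/G$, with $A\in\mA^\circ$, defined by a cubic
form on the $\PP^1$-bundle $Z$ whose pull-back is a section of
$\oo(3)\boxtimes\mL$. Hence $\mH^\circ\to\mM$ is surjective.

To prove injectivity we recover $X'\subset\PP^1\times A$ from $X$. By the
Lefschetz theorem, $X\to A/G$ is the Albanese map. The push-forward of $K_X$
pulls back to $4c_1(\mL)$ on $A$, so it is twice the dual polarization on
$A/G=\widehat A$. This determines the isogeny $A\to A/G$, the class of $\mL$
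and the $G$-cover $X'$. For $\xi\in\mathrm{Pic}^0(A)$, restriction from
$\PP^1\times A$ gives
\[
H^0(X',\omega_{X'}\otimes\mL^{-1}\otimes\xi)
=H^0(\PP^1,\oo(1))\otimes H^0(A,\xi).
\]
So $\mL$ itself and the projection $X'\to\PP^1$ are determined as well.

Thus $\mH^\circ\to\mM$ is bijective and $\dim\mM=4$. By Lemma
\ref{lem.tangent} the Kuranishi spaces are smooth, so $\mM$ is normal and the
map is an isomorphism. The action of $S_3$ on $\PP^1$ comes from its
$2$-dimensional representation, which descends to a vector bundle over the
open subset of $\mA_{1,2}$ where $S_3$ acts freely. Therefore $\mH$ is
birational to $\mA_{1,2}\times\PP^1$, which is rational.
\end{proof}

\begin{prop}\label{prop.def}
The moduli stack of stable surfaces is smooth of dimension $4$ at every
$X_\lambda$, normal or not.
\end{prop}
\begin{proof}
The surface $X_\lambda$ is Gorenstein and lies in $\Mb$, which has dimension
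$4$. Apply Lemma \ref{lem.tangent}.
\end{proof}

\section{Computations on polyhedra}\label{sec.poly}

Let $N=\{(k,m)\in\ZZ\times\Lambda\mid k\equiv\epsilon(m)\bmod 2\}$, the
character lattice of the torus $T_N=(\CC^*\times T)/\langle g\rangle$. Let
$N^\circ\subset N$ be given by $0\le k\le3$. By \eqref{eq.theta} and
\eqref{eq.F},
\begin{equation}\label{eq.series}
F=\sum_{(k,m)\in N^\circ}\lambda^{k(3-k)/2}\,c(m)\,y^kz^m .
\end{equation}
Fix a real number $s$ and a positive semidefinite form
\[
Q(m)=\alpha m_1^2+2\gamma m_1m_2+\beta m_2^2
\]
with rational kernel. They will be the orders of vanishing of $\lambda$ and
of $c(m)$. The \emph{height} of $(k,m)$ is $Q(m)+s\,k(3-k)/2$. We set
\begin{equation}\label{eq.omega}
\omega=\tfrac32s\ \text{ if } s\ge0,\qquad
\omega=-\tfrac12s\ \text{ if } s\le0,\qquad
\widetilde Q(k,m)=\omega k^2+Q(m).
\end{equation}

\begin{defin}
A \emph{cell} is a subset of $N^\circ$ where the sum of the height and of a
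linear form $\upsilon k+\zeta(m)$ attains its minimum. A cell is
\emph{essential} if it has dimension $3$ and its convex hull meets the
interior of the slab $\Sigma=[1,2]\times\Lambda_\RR$.
\end{defin}

The group $\Lambda$ permutes the cells: $n$ sends $(k,m)$ to $(k,m+n)$ if it
is even, and to $(3-k,m+n)$ if it is odd.

For $r\in\RR$, call \emph{$r$-cell} a subset $C\subset\Lambda$ where
$Q+r\epsilon+\zeta$ attains its minimum, for some linear $\zeta$. Write
$C=C_0\sqcup C_1$ according to parity. Minimizing first over $k$, we see that
every cell has the form
\[
\delta=(K_0\times C_0)\cup(K_1\times C_1),\qquad
K_0\subset\{0,2\},\quad K_1\subset\{1,3\},
\]
where $C$ is an $r$-cell and $r,K_0,K_1$ depend only on $\upsilon$. If
$|\upsilon|>|s|/2$, then $(K_0,K_1)$ is $(\{0\},\{1\})$ or $(\{2\},\{3\})$,
and $\delta$ is not essential. If $s=\upsilon=0$, then $r=0$, $K_0=\{0,2\}$
and $K_1=\{1,3\}$. The remaining cases are
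\begin{equation}\label{eq.table}
\begin{array}{c|c|c|c}
\upsilon & r & K_0,\,K_1\ \ (s>0) & K_0,\,K_1\ \ (s<0)\\ \hline
s/2 & \omega & \{0\},\ \{1,3\} & \{2\},\ \{1,3\}\\
|\upsilon|<|s|/2 & |r|<\omega & \{0\},\ \{3\} & \{2\},\ \{1\}\\
-s/2 & -\omega & \{0,2\},\ \{3\} & \{0,2\},\ \{1\}
\end{array}
\end{equation}
In the middle row $r=3\upsilon$ if $s>0$, and $r=-\upsilon$ if $s<0$.

\begin{prop}\label{prop.fan}
Two pairs $(Q,s)$ have the same essential cells if and only if the numbers
$s$ have the same sign and the forms $\widetilde Q$ on $N$ have the same
Delaunay cells.
\end{prop}
\begin{proof}
For $s=0$ the essential cells, and the maximal Delaunay cells of
$\widetilde Q$, correspond to the maximal Delaunay cells of $(\Lambda,Q)$. So
let $s\ne0$.

We claim that a $3$-dimensional cell in \eqref{eq.table} has $C_0$ and $C_1$
both non-empty. Otherwise, up to the action of $\Lambda$, it is
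$\{1,3\}\times C_1$ with $r=\omega$ and $\dim C_1=2$. Then $C_1$ is a
translate of a Delaunay cell of $\Lambda_0$, and it contains a triangle whose
edges represent the three non-zero classes of $\Lambda_0/2\Lambda_0$. One
edge is twice an odd vector. Its midpoint is even and, since $Q$ is convex
and $r>0$, the function $Q+r\epsilon+\zeta$ is smaller there than on $C_1$.
This is a contradiction.

So the essential cells are exactly the $3$-dimensional cells in
\eqref{eq.table}. They determine the sign of $s$. For given $(Q,\omega)$,
those in the last two columns correspond to each other, with the same sets
$C$.

For $s<0$ the height is $\widetilde Q-3\omega k$. The condition
$|\upsilon|\le\omega$ says that the parabola $\omega(k^2-3k)+\upsilon k$ has
its vertex in $[1,2]$, and then the minimum over $N$ is attained only in
$N^\circ$. Hence the last column of \eqref{eq.table} lists the Delaunay cells
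of $(N,\widetilde Q)$, up to the group generated by the reflections in $k=1$
and $k=2$.
\end{proof}

The closures of these classes of pairs $(Q,s)$ thus form a fan
$\mathfrak F$. We now make it explicit. The automorphisms of $\Lambda$
preserving $\epsilon$ will be called \emph{symmetries}. An obtuse superbase
of $\Lambda$ has exactly one even vector, so up to a symmetry we have
$0\le\gamma\le\alpha\le\beta$. Odd translations exchange $r$-cells and
$(-r)$-cells, so it is enough to consider $r\ge0$.

\begin{lem}\label{lem.rcells}
Let $0<\gamma<\alpha<\beta$. Up to $\Lambda_0$, the $2$-dimensional $r$-cells
containing points of both parities are the following:
\begin{itemize}
\item[$\boldsymbol{(i)}$] for $0\le r<\gamma$, four triangles, translates of
$\pm\{0,e_1,e_2\}$;
\item[$\boldsymbol{(ii)}$] for $r=\gamma$, the square
$\{0,e_1,e_2,e_1+e_2\}$ and two triangles;
\item[$\boldsymbol{(iii)}$] for $\gamma<r<\alpha$, the four triangles
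$\{e_1,\,e_1\pm e_1,\,e_1\pm e_2\}$;
\item[$\boldsymbol{(iv)}$] for $r=\alpha$, the cells
$\{0,e_1,2e_1,e_1+e_2\}$ and $\{0,e_1,2e_1,e_1-e_2\}$;
\item[$\boldsymbol{(v)}$] for $r>\alpha$, none.
\end{itemize}
If $0<\gamma<\alpha=\beta$, the only change is that the two cells in $(iv)$
merge. If $0<\gamma=\alpha<\beta$, put $f=e_2-e_1$. Then there are two
translates of $\{0,e_1\}+\{0,f\}$ for $r<\alpha$, the single cell
$\{0,e_1,2e_1\}+\{0,f\}$ for $r=\alpha$, and none for $r>\alpha$.
\end{lem}
\begin{proof}
Interpolate $Q+r\epsilon$ linearly on the triangulation in $(i)$. Convexity
across its edges is expressed by $\pm r\le\gamma$, $\gamma\le\alpha$ and
$\gamma\le\beta$. For the triangulation in $(iii)$ the conditions are
$\pm\gamma\le r$, $r\le\alpha$ and $r\le\beta$. An edge disappears exactly
when equality holds in its condition. For $r>\alpha$ each odd point $m$ lies
strictly above the segment joining $m-e_1$ and $m+e_1$.
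\end{proof}

In the first and last rows of \eqref{eq.table}, each of these cells gives an
essential cell. In the middle row it does so precisely when $\epsilon$ is not
affine on $C$. This happens for the square in $(ii)$ and for the cells with
$r=\alpha$. So the essential cells change at $\omega=\gamma$ and at
$\omega=\alpha$. For $\omega<\alpha$ their collection is invariant under
$e_1\leftrightarrow e_2$, and for $\omega>\gamma$ it is invariant under
$e_2\mapsto-e_2$. We obtain

\begin{cor}\label{cor.cones}
Up to symmetries, the maximal cones of $\mathfrak F$ are, for each sign of
$s$,
\[
\sigma_1=\{0\le\omega\le\gamma\le\alpha,\beta\},\quad
\sigma_2=\{|\gamma|\le\omega\le\alpha,\beta\},\quad
\sigma_3=\{|\gamma|\le\alpha\le\beta,\omega\}.
\]
They are simplicial. With $\ell=m_1+m_2$, the rays are spanned, up to
symmetries, by
\[
(Q,s)=(0,1),\ \ (0,-1),\ \ (m_1^2,0),\ \ (\ell^2,0),\ \
(3\ell^2,2),\ \ (\ell^2,-2).
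\]
\end{cor}

\section{Chen-Hacon surfaces and abelian threefolds}\label{sec.J}

For $\lambda\in B$ let $E_\lambda$ be the elliptic curve
$v^2=u^4-\kappa u^2+1$, the double cover of $\PP^1$ branched at the branch
points of $b_\lambda$. These points form a free orbit of $G$, so $G$ lifts to
$E_\lambda$ as the group of translations by $2$-torsion points. The function
$\kappa$ is a coordinate on the modular curve
$Y(2)=\PP^1\setminus\{\pm2,\infty\}$, and by \eqref{eq.kappa} the map
$B\to Y(2)$ is finite \'etale of degree $4$. Therefore
\[
\mU=(\mA\times B)/S_3\subset\mH
\]
is an arithmetic quotient of $\HH_2\times\HH_1$. The product of $\mL$ with
the polarization of degree $2$ on $E_\lambda$ descends to a principal
polarization on
\[
J=(E_\lambda\times A)/G .
\]
This is the threefold $J(S)$ of the Introduction.

\begin{lem}\label{lem.J}
The morphism $J\colon\mU\to\mA_3$ is finite, of degree $4$ onto the closure
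of the locus of Jacobians of bielliptic curves.
\end{lem}
\begin{proof}
The morphism factors through $(\mA\times Y(2))/S_3$, the moduli space of
triples $(A,E,G\cong E[2])$. The first map has degree $4$. The second one is
induced by an embedding of Shimura data, so it is finite. If $A$ is simple,
then $A$ and $E$ are the only non-trivial proper abelian subvarieties of $J$,
and $J$ determines the triple. Moreover neither inherits a principal
polarization, so $J$ is the Jacobian of a smooth curve. Since $E$ has degree
$2$ in $J$, this curve is a double cover of $E$. We conclude because the
bielliptic locus is irreducible of dimension $4$.
\end{proof}

\begin{defin}
We denote by $\mT$ the normalization of $\Vor$ in $\mU$.
\end{defin}

The variety $\mT$ is projective, because $\Vor$ is \cite{Al02}. We use the
functoriality of toroidal compactifications \cite{Ha89}, see also the
introduction of \cite{MP19}: the normalization of a toroidal compactification
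of a Siegel modular variety in a Shimura variety of Hodge type is the
toroidal compactification given by the induced fans. This applies to
$(\mA\times Y(2))/S_3$, hence to its finite cover $\mU$.

Consider the torus $(\CC^*)^4$ with coordinates $e^{\pi i\tau_{11}}$,
$e^{\pi i\tau_{22}}$, $e^{\pi i\tau_{12}}$, $\lambda$. Its cocharacters are
the integral vectors $(\alpha,\beta,\gamma,s)$. Let $\mV$ be the interior of
the closure of the image of $\HH_2\times\CC^*$ in the toric variety of
$\mathfrak F$.

\begin{prop}\label{prop.chart}
The natural map to $\mU$ extends to a surjection $\mV\to\mT$, which is finite
and surjective on germs. The union of the strata with $Q=0$ maps onto an open
subset of $\mT$ equal to $\mH$.
\end{prop}
\begin{proof}
By the construction of toroidal compactifications \cite{AMRT}, we only have
to compute the induced fans. By Subsection \ref{sub.theta}, every
$0$-dimensional cusp of $\mU$ is given by the coordinates \eqref{eq.theta}
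together with one of the six punctures of $B$.

At $\lambda=0$ and $\lambda=\infty$ we have $\kappa=\infty$. There we can
write $E_\lambda=\CC^*/\mathsf q^{4\ZZ}$ and $u=u_1/u_0$, with
$u_j=\sum_{k\equiv j\,(2)}\mathsf q^{k^2}w^k$. The element $g$ acts by
$w\mapsto-w$, and the theta function of $J$ is
\[
u_0x_0+u_1x_1=\sum_{(k,m)\in N}\mathsf q^{k^2}c(m)\,w^kz^m .
\]
One branch value of $u$ is $u(1)=2\mathsf q+\cdots$, so
$\kappa\sim1/(4\mathsf q^2)$. By \eqref{eq.kappa}, if $\lambda$ has order $s$
then $\mathsf q$ has order $\omega$. Hence the degeneration of $J$ is given
by the form $\widetilde Q$ on $N$. By Proposition \ref{prop.fan}, the induced
fans at these two cusps are the halves $s\ge0$ and $s\le0$ of $\mathfrak F$.

At the other four punctures $\kappa=\pm2$. By $S_3$-symmetry, the element of
$G$ acting as $w\mapsto-w$ is then different from $g$. So $J$ is uniformized
by $\CC^*\times T$, and its form is the orthogonal sum of $Q$ and of a form
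on $\ZZ$. The induced fan is the product of a half-line with the second
Voronoi fan of $\Lambda$, which is the part $s=0$ of $\mathfrak F$. This is
exactly the structure of $\mV$ near $\lambda=\pm1,\pm3$.
\end{proof}

\section{The stable limits}\label{sec.limits}

An \emph{arc} will be a map from a small disk to $\mV$ which sends every
$t\ne0$ to a point lying over $\mU\cap\mM$. Along an arc we have
\[
c(m)=t^{Q(m)}\big(\bar c(m)+O(t)\big),\qquad
\lambda=t^s\big(\bar\lambda+O(t)\big),
\]
with $\bar c(m),\bar\lambda\in\CC^*$. On $\ker Q$, the function $\bar c$ is
given by a period matrix with positive definite imaginary part. For a cell
$\delta$ of $(Q,s)$ we put
\[
F_\delta=\sum_{(k,m)\in\delta}\bar\lambda^{k(3-k)/2}\,\bar c(m)\,y^kz^m
=\bar x_0(z)\,\bar p_0(y)+\bar x_1(z)\,\bar p_1(y).
\]
Here $\bar x_j$ is supported on $C_j$ and $\bar p_j$ is supported on $K_j$.

\begin{prop}\label{prop.cells.lc}
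For every cell $\delta$, of any dimension, $F_\delta$ is lc on $T_N$.
\end{prop}
\begin{proof}
We may pass to \'etale covers of $T_N$. The sum of $\bar c(m)z^m$ over a
coset of $\ker Q\cap\Lambda_0$ is, up to a monomial, a Riemann theta function
in at most two variables. Its divisor is empty, smooth or nodal, so
\begin{equation}\label{eq.coset}
\text{this sum is lc.}
\end{equation}
By Lemma \ref{lem.delaunay}, applied to $\Lambda_0$, the function $\bar x_j$
is lc whenever $C_j\ne\emptyset$. Each $\bar p_j$ has only simple zeros in
$\CC^*$. This settles the case where one $C_j$ is empty. There are two other
cases.

\medskip
\emph{Some $\bar p_i$ is a monomial.} Dividing by it we get
$\bar x_i+u(y)\bar x_j$, with $j\neq i$ and $u$ non-constant. Where
$u'\ne0$ this is lc, by Lemma \ref{lem.linear}. Critical points occur only if
$\bar p_j$ is a binomial, that is in the first and last rows of
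\eqref{eq.table}. They are simple, and the critical value $u_*$ is not zero.
So near such a point, after a change of the coordinate $y$, our function
becomes
\[
\bar x_i+\tfrac12u_*(y+y^{-1})\,\bar x_j
\]
near $y=1$. Up to a power of $y$, this series is supported on a cell in the
last column of \eqref{eq.table}, hence on a Delaunay cell of
$(N,\widetilde Q)$. As $\omega>0$, the kernel of $\widetilde Q$ is
$\ker Q\cap\Lambda_0$. So the series is lc by Lemma \ref{lem.delaunay} and
\eqref{eq.coset}.

\medskip
\emph{Both $\bar p_i$ are binomials.} Then $s=r=0$ and $C$ is a Delaunay cell
of $(\Lambda,Q)$. By Lemma \ref{lem.delaunay}, with $Y$ the $y$-line, we may
assume that $C$ is a coset of $\ker Q$. If $\ker Q\subset\Lambda_0$, one
$C_j$ is empty. Otherwise, up to a monomial and a translation,
$\bar x_0,\bar x_1$ are the series \eqref{eq.theta} for the lattice $\ker Q$.
They form a Schr\"odinger basis on an elliptic curve or on an abelian
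surface, and Proposition \ref{prop.lc} applies.
\end{proof}

Let $h$ be the lower convex envelope of the heights, a function on
$[0,3]\times\Lambda_\RR$. Its maximal domains of linearity in $\Sigma$ are
the polyhedra $\mathrm{conv}(\delta)\cap\Sigma$, with $\delta$ essential.
After a base change $t\mapsto t^e$ we may assume that $h$ is integral affine
on each of them. Let $\widetilde\mP$ be the toric variety of the polyhedron
\[
\Pi=\{(p,a)\in\Sigma\times\RR\mid a\ge h(p)\},
\]
for the lattice $N\oplus\ZZ$, restricted over a small disk in the $t$-line.
Its general fibre is $(\PP^1\times T)/\langle g\rangle$. Its central fibre is
reduced, and it is the union of the toric threefolds $V_\delta\supset T_N$
of the polyhedra $\mathrm{conv}(\delta)\cap\Sigma$, glued along their common
faces. The formula
\[
n\cdot(y,z)=\big(y^{(-1)^{\epsilon(n)}},\,\pi_n(t)z\big)
\]
defines an action of $\Lambda$ on $\widetilde\mP$, under which $F$ is
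multiplied by $c(n)^{-1}y^{-3\epsilon(n)}z^{-n}$.

This is Mumford's construction, see \cite{Mu72} and \cite[Section 5]{Al02},
with one compact toric direction added. The action is free and properly
discontinuous. Indeed, the elements outside $\ker Q$ move every stratum of
the central fibre, and $\ker Q$ acts as a lattice of periods on the quotient
torus $\mathrm{Hom}(\ker Q\cap\Lambda_0,\CC^*)$. The quotient
$\mP=\widetilde\mP/\Lambda$ is proper over the disk, with fibres $Z$ for
$t\ne0$ and with central fibre $P_0$. The toric $\mathbb Q$-line bundle of
$\Pi$, with the factors of automorphy of $F$, descends to a relatively ample
class $H$ on $\mP$. Let $\mX\subset\mP$ be the closure of the family of
surfaces $\{F=0\}$.

\begin{theo}\label{teo.limit}
The central fibre $X_0$ of $\mX$ is the stable limit along the arc. It is the
reduced subscheme of $P_0$ whose preimage in $\widetilde\mP$ is the union,
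over the essential cells $\delta$, of
\begin{itemize}
\item[$\boldsymbol{(i)}$] the closure of $\{F_\delta=0\}\subset T_N$ in
$V_\delta$;
\item[$\boldsymbol{(ii)}$] the toric divisors of $V_\delta$ given by the
facets of $\mathrm{conv}(\delta)$ which lie in $\partial\Sigma$.
\end{itemize}
\end{theo}
\begin{proof}
For a toric valuation $v$ let $\psi(v)$ be the minimum of $v$ on $\Pi$. The
order $v(F)$ is the corresponding minimum over $[0,3]\times\Lambda_\RR$, so
$v(F)\le\psi(v)$. For the components of $P_0$ we have $v(F)=\psi(v)$, because
the convex hull of an essential cell meets $\Sigma$. For the two horizontal
divisors $y=0$ and $y=\infty$ we have $v(F)=\psi(v)-1$. Summing over all the
toric divisors $D_v$ of $\widetilde\mP$ we have $K=-\sum D_v$ and
$\mX=\dv F-\sum v(F)D_v$. Hence
\begin{equation}\label{eq.K}
K_\mP+\mX+P_0=\dv F-\sum\psi(v)D_v\sim_{\mathbb Q}H .
\end{equation}
In particular this divisor is $\mathbb Q$-Cartier and relatively ample.

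Next we show that $(\mP,\mX+P_0)$ is lc. Locally, choose a toric resolution
$\mW\to\widetilde\mP$ such that $v\mapsto v(F)$ is linear on each cone. The
strict transform $\mX_\mW$ contains no orbit of the central fibre, and its
trace on such an orbit is defined by $F_\delta$ for some cell $\delta$. By
Proposition \ref{prop.cells.lc} and inversion of adjunction, the pair
$(\mW,\mX_\mW+\sum D_v)$ is lc near the central fibre. By \eqref{eq.K}, the
pull-back of $K_\mP+\mX+P_0$ is
\[
K_\mW+\mX_\mW+\sum\big(1+v(F)-\psi(v)\big)D_v .
\]
All the coefficients are at most $1$, so $(\mP,\mX+P_0)$ is lc.

For $t\ne0$ the fibres of $\mX$ have rational double points and lie in smooth
threefolds. Since $P_0$ is Cartier, it follows that $(\mP,\mX)$ is plt, and
so $\mX$ is normal. By adjunction $(\mX,\mathrm{Diff}+X_0)$ is lc. The
different is effective and supported in $X_0$. Therefore it is zero and $X_0$
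is reduced. By \eqref{eq.K} the class $K_\mX$ is relatively ample, and $X_0$
is the stable limit by \ref{sub.stable}$(a)$.

The components of $X_0$ meeting an open orbit of $P_0$ are those in $(i)$.
Any other component is the closure of a $2$-dimensional orbit. Such an orbit
lies in $\mX$ if and only if $v\mapsto v(F)$ is not linear on its cone. This
means that no monomial of $F$ attains the minimum for both generators of the
cone. If the orbit lies in two components $V_\delta$ and $V_{\delta'}$, any
point of $\delta\cap\delta'$ gives such a monomial. If it lies in $V_\delta$
and in $\{y=0\}$, such a monomial exists exactly when $\delta$ has a point
with $k=0$. The case $y=\infty$ is symmetric, and we get $(ii)$.
\end{proof}

\begin{cor}\label{cor.point}
The surface $X_0$ depends only on the centre of the arc in $\mV$.
\end{cor}
\begin{proof}
Let the centre lie in the orbit of the cone $\rho\in\mathfrak F$. Then
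$(Q,s)$ is in the relative interior of $\rho$, so $\rho$ determines the
essential cells and the central fibre of $\widetilde\mP$. The action of
$\Lambda$ on this fibre and the series $F_\delta$ depend, in addition, only
on the point $(\bar c,\bar\lambda)\in(\CC^*)^4$. Thus $X_0$ is a function of
$\rho$ and $(\bar c,\bar\lambda)$.

The centre determines $(\bar c,\bar\lambda)$ up to the subtorus generated by
the cocharacters $\nu$ in the relative interior of $\rho$. For any such $\nu$
there is an arc with orders $\nu$ and leading coefficients
$(\bar c,\bar\lambda)$. Replacing $t$ by $at$ multiplies these coefficients
by $\nu(a)$ and does not change the limit.
\end{proof}

\begin{cor}\label{cor.components}
If $Q\ne0$, then $X_0$ is not normal. If $Q$ is not definite, then some
component of $X_0$ dominates an abelian variety of positive dimension,
isogenous to the abelian part of the limit of $A$.
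\end{cor}
\begin{proof}
If $Q\ne0$, there are essential cells $\delta\neq\delta'$ such that
$V_\delta$ and $V_{\delta'}$ share a $2$-dimensional orbit. The series
$F_{\delta\cap\delta'}$ vanishes on a curve in that orbit, and along this
curve $X_0$ has a branch in each of the two threefolds.

For the second claim, view $F_\delta$, with $\delta$ essential, as a Laurent
polynomial on the fibres of $T_N\to\mathrm{Hom}(\ker Q\cap\Lambda_0,\CC^*)$.
It has at least two terms, so its zero locus dominates the base. Now divide
by $\ker Q$.
\end{proof}

\section{The compactified moduli space}\label{sec.moduli}

\subsection{The normalization of $\Mb$}

\begin{prop}\label{prop.Phi}
The morphism $\mH\to\Mb$ extends to a birational morphism
$\Phi\colon\mT\to\Mb$.
\end{prop}
\begin{proof}
Let $p\in\mT$ and fix a preimage $\tilde p\in\mV$. Every point over $p$ in
the closure of the graph is reached by a disk whose general point lies in
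$\mU\cap\mM$. By Proposition \ref{prop.chart}, after a base change the disk
lifts to an arc with centre $\tilde p$. By Corollary \ref{cor.point} there is
just one such point. As $\mT$ is normal, Zariski's Main Theorem gives the
extension. It is birational by Theorem \ref{teo.open}.
\end{proof}

\begin{lem}\label{lem.walls}
The map $\Phi$ is not constant on the curve in $\mV$ corresponding to any
wall of $\mathfrak F$.
\end{lem}
\begin{proof}
We count the irreducible components of $X_0$ at a general point of the orbit
of a wall or of a maximal cone. There $Q$ is definite.

First, $F_\delta$ is irreducible for every essential $\delta$. The
polynomials $\bar p_0,\bar p_1$ have no common zero in $\CC^*$, so it is
enough to see that $\bar x_0+u\bar x_1$ is irreducible for general $u$. This
is clear when its Newton polygon is a triangle with a primitive edge. For the
other cells in Lemma \ref{lem.rcells} it becomes, after a monomial change of
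variables and a rescaling, one of
\[
\begin{array}{ll}
1+z_1z_2+u(z_1+z_2), & z_1+z_1^{-1}+a'(z_2+z_2^{-1})+u,\\[2pt]
1+z_2+uz_1(1+az_2), & (1+uz_1+z_1^2)+z_2(1+uaz_1+a^2z_1^2).
\end{array}
\]
The first two are irreducible for general $u$. The last two occur only on the
walls $\gamma=\alpha$, where $a=\bar c(e_1+f)/\bar c(e_1)\bar c(f)$ is not
constant. For general $a$ they are linear in $z_2$ with coprime coefficients,
hence irreducible.

So we have to count, modulo $\Lambda$, the essential cells and the facets in
Theorem \ref{teo.limit}$(ii)$. Such facets occur only for $s<0$ and
$\omega>\alpha$, one for each cell with $r=\alpha$. Lemma \ref{lem.rcells}
gives the following numbers of components.
\[
\begin{array}{c|ccc|cccccc}
 &\sigma_1&\sigma_2&\sigma_3&
\substack{\sigma_1\\ \omega=0}&\substack{\sigma_1\\ \gamma=\alpha}&
\sigma_1\cap\sigma_2&\sigma_2\cap\sigma_3&
\substack{\sigma_3\\ \alpha=\beta}&\substack{\sigma_3\\ \gamma=\alpha}\\[3pt]
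\hline
s\ge0&4&5&3&2&2&3&3&2&1\\
s\le0&4&5&5&2&2&3&3&3&2
\end{array}
\]
By Corollary \ref{cor.cones}, the last six columns are all the walls, up to
symmetries. Each of them is a face of a maximal cone with a larger entry.
\end{proof}

\begin{theo}\label{teo.main}
The morphism $\Phi\colon\mT\to\Mb$ is the normalization of $\Mb$.
\end{theo}
\begin{proof}
It remains to show that $\Phi$ contracts no curve. Let $L$ be the pull-back
of an ample class. Consider the projection from $\mT$ to the Satake
compactification of $\mA_{1,2}$, and let $\mT_0$ be the fibre over the
$0$-dimensional cusp. It is a union of finite images of complete toric
varieties, the orbit closures in $\mV$ of the cones containing a definite
$Q$. By Lemma \ref{lem.walls}, $L$ is positive on all their invariant curves.
So $L$ is ample on $\mT_0$.

Suppose that $\Phi$ contracts an irreducible curve $\Gamma\not\subset\mT_0$.
By Corollary \ref{cor.components}, a given stable surface leaves only
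countably many possibilities for the polarized abelian part of the limit of
$A$. Hence $\Gamma$ lies over one point of the Satake compactification.

If this point is in $\mA_{1,2}$, then $\Gamma$ is the image of
$\{A\}\times\PP^1$. Let $A$ tend to the $0$-dimensional cusp. Since $\mT$ is
projective, these curves specialize to a non-zero effective cycle in $\mT_0$.
So $L\cdot\Gamma>0$, a contradiction.

Otherwise $\Gamma$ lies in the divisor of a ray $(Q,s)$ with $Q$ of rank one.
Let $n$ generate $\ker Q$, and complete it to a basis $n,n'$ of $\Lambda$.
The ray lies in exactly two $2$-dimensional cones whose forms are multiples
of $Q$. So the rank one part of its divisor in $\mV$ is a toric
$\PP^1$-bundle over the space with coordinates $c(n)$, $0<|c(n)|<1$, and
$\exp(\pi i\,{}^tn\tau n')\in\CC^*$. Fix $c(n)$ and divide by the symmetry
$n'\mapsto n'+2n$. We get a $\PP^1$-bundle over an elliptic curve with two
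disjoint sections, and $\Gamma$ lies in the finite image of one of these
ruled surfaces. Its cone of curves is spanned by a fibre and by the two
sections. As $c(n)\to0$, each of these three curves specializes to a non-zero
effective cycle in $\mT_0$. So again $L\cdot\Gamma>0$.
\end{proof}

\begin{cor}\label{cor.boundary}
The variety $\Mb^\nu$ has finite quotient singularities. The complement of
$\mM$ is the union of six prime divisors, namely
\begin{itemize}
\item[$\boldsymbol{(i)}$] the closure of the locus in $\mH$ where $A$ is a
polarized product;
\item[$\boldsymbol{(ii)}$] the closure of the locus in $\mH$ where
$\lambda\in\{\infty,\pm1\}$;
\item[$\boldsymbol{(iii)}$] the four divisors of the rays $(m_1^2,0)$,
$(\ell^2,0)$, $(3\ell^2,2)$ and $(\ell^2,-2)$.
\end{itemize}
All the surfaces in $\Mb\setminus\mM$ are non-normal.
\end{cor}
\begin{proof}
The fans are simplicial by Corollary \ref{cor.cones}. The divisors in $(i)$
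and $(ii)$ make up $\mH\setminus\mH^\circ$, and those in $(iii)$ make up
$\mT\setminus\mH$. The latter are distinct. Indeed, the first two dominate
$\PP^1/S_3$ and their abelian parts have polarizations of degrees $2$ and
$1$, while the last two lie over $\lambda=0$ and $\lambda=\infty$. The final
claim follows from Proposition \ref{prop.lc} and Corollary
\ref{cor.components}.
\end{proof}

Together with Lemma \ref{lem.J}, this proves Theorem B.

\subsection{A component of non-smoothable surfaces}

Since $\mM$ is irreducible and open in $\mK$, its closure is an irreducible
component. Let $X_0$ be the surface at a general point of the curve given by
the wall $s=0$ of $\sigma_1$. We write $\lambda$ for $\bar\lambda$.

\begin{theo}\label{teo.extra}
The point $[X_0]$ lies in the closure of an irreducible $3$-dimensional
subvariety of $\mK$ whose general point is a non-smoothable surface.
\end{theo}
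\begin{proof}
\emph{The normalization of $X_0$.} Modulo $\Lambda$ there are two essential
cells. Each lies over a triangle, which we can take with two even vertices.
So $V_\delta=(\PP^1\times\PP^2)/\langle g\rangle$, where $g$ changes the
signs of $y$ and $z_2$. Both components of the normalization of $X_0$ are
isomorphic to
\[
Y=\{(z_0+z_1)\,p_0(y)+z_2\,p_1(y)=0\}/\langle g\rangle,
\]
and the conductor $D$ is the reduced image of $\{z_0z_1z_2=0\}$.

The hypersurface is a $\PP^1$-bundle over the $y$-line. A fibre coordinate
$\zeta$ is given by $(z_0:z_1:z_2)=(\zeta:-p_1-\zeta:p_0)$, to be replaced by
$\zeta/y^3$ at infinity. The element $g$ changes the sign of $\zeta$. Put
$w=y^2$ and $\eta=y\zeta$. Over $\PP^1\setminus\{w=0\}$ the surface $Y$
coincides with the Hirzebruch surface $\mathbb F_2$, with fibre coordinates
$\eta$ and $\eta/w^2$. Over $w\ne\infty$ it is the conic bundle $V^2=wUW$,
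where $(U:V:W)=(\zeta^2:\eta:1)$. The curve $D$ consists of the fibres
$w=\infty$ and $w=-1/\lambda$ and of the three sections
\[
\eta=\infty,\qquad\eta=0,\qquad\eta=-w(w+\lambda).
\]

\medskip
\emph{A deformation of $(Y,D)$.} For small $\mu$, replace the conic bundle by
\[
V^2+\mu(w+\lambda)VW=wUW,
\]
glued to $\mathbb F_2\setminus\{w=0\}$ by $\eta=V/W$. Call the result
$Y_\mu$. Let $D_\mu$ be the sum of the same two fibres and of the sections
\[
\Xi\colon\ \eta=\infty,\qquad S_0\colon\ \eta=0,\qquad
S_1\colon\ \eta=-(w+\mu)(w+\lambda).
\]
On the conic bundle $2\Xi=\dv W$ and $S_0+S_1=\dv(U+(w+\lambda)V)$. So the
log canonical class of the total space is $\mathbb Q$-Cartier. By inversion
of adjunction and openness of ampleness, $(Y_\mu,D_\mu)$ is a stable family
of pairs. The surface $Y_\mu$ has an $A_1$ point at $\Xi\cap\{w=0\}$, and it
is smooth elsewhere if $\mu\ne0$. The normalization of $D_\mu$ consists of
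five lines, on which the different is given by
\begin{itemize}
\item the points $w=-\lambda,\,-1/\lambda,\,\infty,\,-\mu$ on each of $S_0$
and $S_1$;
\item the points $w=-1/\lambda,\,\infty$, and the point $w=0$ with
coefficient $\frac12$, on $\Xi$;
\item three points on each of the two fibres.
\end{itemize}
Choose the affine coordinate on the $w$-line sending $-\lambda$ to $0$ and
$-1/\lambda$ to $1$. The points $w=-\mu$ and $w=0$ become
\[
a=\frac{\lambda(\lambda-\mu)}{\lambda^2-1},\qquad
b=\frac{\lambda^2}{\lambda^2-1}.
\]
The map $(\lambda,\mu)\mapsto(a,b)$ is \'etale, so we may denote our pair by
$Y(a,b)$. Then $(Y,D)=Y(a_0,a_0)$ for a general $a_0$. The point $b$ is the
position of the singular fibre of the ruling. Hence $Y(a,b)$ determines
$(a,b)$ up to finitely many choices. On the other hand, the normalized
boundary with its different depends only on $a$.

\medskip
\emph{Gluing.} The gluing involution of $X_0$ matches lines with three marked
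points and lines with four marked points. The former are rigid. Since $a_0$
is general, the automorphisms of $\PP^1$ preserving $\{0,1,\infty,a_0\}$ form
the Klein four-group, which deforms with $a$. So the involution extends to
the normalized boundary of $Y(a,b_1)\sqcup Y(a,b_2)$, for all $(a,b_1,b_2)$
near $(a_0,a_0,a_0)$. By \ref{sub.stable}$(b)$ we get stable surfaces
$X(a,b_1,b_2)$ which tend to $X_0$. Gluing at the generic point, we see that
they form an algebraic family over a dense open set of parameters. The moduli
map has finite fibres, so its image is an irreducible $3$-dimensional locus
with $[X_0]$ in its closure.

\medskip
\emph{Conclusion.} Both components of $X(a,b_1,b_2)$ are rational. By
Corollary \ref{cor.components}, a surface in $\Mb$ with only rational
components lies in $\Phi(\mT_0)$. No ray of $\mathfrak F$ has a definite $Q$,
so $\dim\mT_0\le2$. Hence the general $X(a,b_1,b_2)$ is not in $\Mb$. By
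\ref{sub.stable}$(c)$ any smoothing of it would have $p_g=q=2$, and so would
belong to $\mM$. Therefore it is not smoothable.
\end{proof}

\begin{thebibliography}{CMLP14}

\bibitem[AC22]{AC22} M. Alessandro, F. Catanese: On the components of the
Main Stream of the moduli space of surfaces of general type with $p_g=q=2$,
arXiv:2212.14872.

\bibitem[Al96]{Al96} V. Alexeev: Log canonical singularities and complete
moduli of stable pairs, arXiv:alg-geom/9608013.

\bibitem[Al02]{Al02} V. Alexeev: Complete moduli in the presence of
semiabelian group action, \emph{Ann. of Math.} \textbf{155} (2002).

\bibitem[AET23]{AET23} V. Alexeev, P. Engel, A. Thompson: Stable pair
compactification of moduli of K3 surfaces of degree 2, \emph{J. Reine Angew.
Math.} \textbf{799} (2023).

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai: \emph{Smooth
compactifications of locally symmetric varieties}, second edition, Cambridge
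University Press, 2010.

\bibitem[Ba87]{Ba87} W. Barth: Abelian surfaces with $(1,2)$-polarization,
\emph{Adv. Stud. Pure Math.} \textbf{10} (1987).

\bibitem[Bat23]{Bat23} V. Batyrev: Canonical models of toric hypersurfaces,
\emph{Algebr. Geom.} \textbf{10} (2023).

\bibitem[BL95]{BL95} C. Birkenhake, H. Lange: Moduli spaces of abelian
surfaces with isogeny, in \emph{Geometry and analysis (Bombay, 1992)}, Tata
Institute of Fundamental Research, 1995.

\bibitem[CH06]{CH06} J. A. Chen, C. D. Hacon: A surface of general type with
$p_g=q=2$ and $K^2=5$, \emph{Pacific J. Math.} \textbf{223} (2006).

\bibitem[CMLP14]{CMLP14} C. Ciliberto, M. Mendes Lopes, R. Pardini: The
classification of minimal irregular surfaces of general type with $K^2=2p_g$,
\emph{Algebr. Geom.} \textbf{1} (2014).

\bibitem[CS92]{CS92} J. H. Conway, N. J. A. Sloane: Low-dimensional lattices
VI. Voronoi reduction of three-dimensional lattices, \emph{Proc. Roy. Soc.
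London Ser. A} \textbf{436} (1992).

\bibitem[DJZ23]{DJZ23} J. Du, Z. Jiang, G. Zhang: Cohomological rank
functions and surfaces of general type with $p_g=q=2$, arXiv:2309.05097.

\bibitem[ER94]{ER94} R. M. Erdahl, S. S. Ryshkov: On lattice dicing,
\emph{European J. Combin.} \textbf{15} (1994).

\bibitem[Ha89]{Ha89} M. Harris: Functorial properties of toroidal
compactifications of locally symmetric varieties, \emph{Proc. London Math.
Soc.} \textbf{59} (1989).

\bibitem[Ko13]{Ko13} J. Koll\'ar: \emph{Singularities of the minimal model
program}, Cambridge University Press, 2013.

\bibitem[Ko23]{Ko23} J. Koll\'ar: \emph{Families of varieties of general
type}, Cambridge University Press, 2023.

\bibitem[KK10]{KK10} J. Koll\'ar, S. Kov\'acs: Log canonical singularities
are Du Bois, \emph{J. Amer. Math. Soc.} \textbf{23} (2010).

\bibitem[Li12]{Li12} W. Liu: Stable degenerations of surfaces isogenous to a
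product II, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012).

\bibitem[MP19]{MP19} K. Madapusi Pera: Toroidal compactifications of integral
models of Shimura varieties of Hodge type, \emph{Ann. Sci. \'Ec. Norm.
Sup\'er.} \textbf{52} (2019).

\bibitem[Mu72]{Mu72} D. Mumford: An analytic construction of degenerating
abelian varieties over complete rings, \emph{Compositio Math.} \textbf{24}
(1972).

\bibitem[PP13]{PP13} M. Penegini, F. Polizzi: On surfaces with $p_g=q=2$,
$K^2=5$ and Albanese map of degree $3$, \emph{Osaka J. Math.} \textbf{50}
(2013). Sections are numbered as in arXiv:1011.4388.

\bibitem[Ro10]{Ro10} S. Rollenske: Compact moduli for certain Kodaira
fibrations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{9} (2010).

\bibitem[vO06]{vO06} M. van Opstall: Stable degenerations of surfaces
isogenous to a product of curves, \emph{Proc. Amer. Math. Soc.} \textbf{134}
(2006).

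\end{thebibliography}

\end{document}
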